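\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\title{Counting pairs of periodic orbits by Parseval's identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Risager--Sharp asymptotic formula for pairs of
periodic orbits of an Anosov flow with prescribed homology difference. It needs
neither a local limit theorem nor large deviations, and its error term is uniform
in the difference.
\end{abstract}

\maketitle

\section{Introduction}

Let $\phi_t:M\to M$ be a weak-mixing transitive $C^1$ Anosov flow on a compact
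smooth manifold, with topological entropy $h$. Write $\gamma$ for a prime periodic
orbit and $l(\gamma)$ for its length. The prime orbit theorem \cite{Ma},
\cite{PP83} states that
\begin{equation}\label{pot}
\pi(T):=\#\{\gamma: l(\gamma)\le T\}\sim \frac{e^{hT}}{hT},
\quad\text{as } T\to+\infty .
\end{equation}

Suppose that the first Betti number $k$ of $M$ is positive, and let $[\gamma]$ be
the class of $\gamma$ in $H_1(M,\Z)/\mathrm{torsion}\cong\Z^k$. The number
$\pi(T,\alpha)$ of orbits with $l(\gamma)\le T$ and $[\gamma]=\alpha$ has been
much studied \cite{PS}, \cite{KS}, \cite{La}, \cite{Sh93}, \cite{BL}, and its
order of growth depends on the flow. Risager and Sharp \cite{RS} found that a
single formula governs the number of pairs
\[
\pi_2^\beta(T):=\#\{(\gamma,\gamma'): l(\gamma),l(\gamma')\le T,\
[\gamma]-[\gamma']=\beta\}.
\]
The case of hyperbolic surfaces had been treated by Risager \cite{Ri}, using the
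Selberg trace formula.

In \cite{RS} it is taken as a fact that the set of winding cycles of $\phi$ has
non-empty interior. Both the constant in the formula and the proof given there
rest on this. We work in the same setting, and state the fact in the equivalent
form
\begin{equation}\tag{N}
\text{the vectors } (l(\gamma),[\gamma]) \text{ span } \R\times\R^k .
\end{equation}
We know of no weak-mixing flow violating (N), and we do not prove that none
exists. We do show, in Remark \ref{remN}, that the formula would be false for such
a flow. Thus the following statement covers every flow for which the formula holds.

\begin{theorem}[Risager and Sharp]\label{t1}
Let $\phi$ be a weak-mixing transitive Anosov flow on $M$, with $k\ge1$,
satisfying {\rm (N)}. Then, for every $\beta\in\Z^k$,
\[
\pi_2^\beta(T)\sim \mathcal C(\phi)\frac{e^{2hT}}{T^{2+k/2}},
\quad\text{as } T\to+\infty,\qquad\text{where }\
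\mathcal C(\phi)=\frac1{2^k\pi^{k/2}\sigma^kh^2}.
\]
\end{theorem}

The number $\sigma>0$, and the norm $\|\cdot\|$ used below, come from the Hessian
of a pressure function and are defined in Section 1. It is observed in \cite{RS}
that Theorem \ref{t1} is uniform for $\|\beta\|=o(\sqrt T)$, and the question of
further uniformity is raised. Our argument gives the following at no extra cost.

\begin{theorem}\label{t2}
Under the same hypotheses,
\[
\lim_{T\to+\infty}\ \sup_{\beta\in\Z^k}
\left|\frac{T^{2+k/2}\,\pi_2^\beta(T)}{e^{2hT}}
-\mathcal C(\phi)\,e^{-\|\beta\|^2/4T}\right|=0 .
\]
\end{theorem}

The proof in \cite{RS} starts from a deep result of Lalley \cite{La} and Babillot
and Ledrappier \cite{BL}: an asymptotic for $\pi(T,\alpha)$ which is uniform over
a ball of radius proportional to $T$. The sum over $\alpha$ is then divided into
three ranges, which call for a Gaussian lattice sum, a central limit theorem and
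a large deviations bound. We use none of these, and we do not divide the sum. We
replace the condition $l(\gamma)\le T$ by one smooth weight lying above it, and
evaluate the weighted number of pairs by Parseval's identity. The excess is at
most twice the largest weight of a homology class times the total weight added,
and \eqref{pot} shows that the weight added is small. Besides \eqref{pot} and
Liv\v sic's theorem, we need only the classical continuation of $L$-functions to
the line $\re s=h$, with no bound as $|\im s|\to\infty$.

The individual tools are not new. Integration over the characters of homology goes
back to \cite{PS} and \cite{KS}, and is applied to pairs in \cite{Ri}. Rescaling
the characters by $\sqrt T$ is the usual step in local limit theorems; see
\cite{Sh04} for closed geodesics. Weights with compactly supported Fourier
transform come from the Wiener--Ikehara theorem and from Stone \cite{St}, and are
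used for periodic orbits in \cite{BL}. The simplification lies in applying these
directly to pairs, where a majorant alone is enough.

Section 1 collects what we need about $L$-functions. The theorems are proved in
Section 2.

\section{Anosov Flows and $L$-functions}

Identify $H^1(M,\R)$ with $\R^k$ by duality, and let $|\cdot|$ be the Euclidean
norm. If $\mathcal X$ generates the flow, the winding cycle $\Phi_\mu\in\R^k$ of
an invariant probability measure $\mu$ is given by
$\ip{\Phi_\mu}{[\omega]}=\int\omega(\mathcal X)\,d\mu$, for closed $1$-forms
$\omega$. Define the pressure function and the $L$-function by
\[
\mathfrak p(\xi)=\sup_\mu\bigl(h_\phi(\mu)+\ip{\Phi_\mu}{\xi}\bigr),\qquad
L(s,\theta)=\prod_\gamma\bigl(1-e^{-sl(\gamma)+i\ip{\theta}{[\gamma]}}\bigr)^{-1},
\]
for $\xi,\theta\in\R^k$ and $\re s>h$. We quote the following standard properties.

\begin{proposition}[\cite{AS}, \cite{KS}, \cite{PP90}, \cite{Sh93}]\label{pL}
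\leavevmode
\begin{enumerate}
\item[(i)] The function $\mathfrak p$ is real analytic and convex, with
$\mathfrak p(0)=h$. If $\Phi_0=\nabla\mathfrak p(0)$ and
$Q=\nabla^2\mathfrak p(0)$, then $\ip{\xi}{Q\xi}=0$ only when
$\ip{\xi}{[\gamma]}=\ip{\xi}{\Phi_0}\,l(\gamma)$ for all $\gamma$.
\item[(ii)] The function $(s-\mathfrak p(i\theta))L(s,\theta)$ has a non-vanishing
analytic extension to a neighbourhood of $(h,0)$.
\item[(iii)] The function $L$ has a non-vanishing analytic extension to a
neighbourhood of $(h+it,\theta)$, unless
$\ip{\theta}{[\gamma]}-t\,l(\gamma)\in2\pi\Z$ for all $\gamma$.
\end{enumerate}
\end{proposition}

Here analyticity is in both variables. These statements are the perturbation
theory of the transfer operator in Bowen's symbolic model \cite{Bo}. In that model
lengths are Birkhoff sums of a H\"older function and homology classes are Birkhoff
sums of a locally constant one, so $C^1$ regularity of the flow suffices (compare
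\cite{CS}).

By (i) and (N), $Q$ is positive definite. Put
\[
\sigma^{2k}=\det Q,\qquad \|\beta\|^2=\ip{\beta}{Q^{-1}\beta}.
\]
These agree with the definitions in Section 1 of \cite{RS}, where the matrix
$\mathcal H$ equals $Q^{-1}$ by Legendre duality. Near $\theta=0$ we have
\begin{equation}\label{taylor}
z(\theta):=\mathfrak p(i\theta)-h
=i\ip{\Phi_0}{\theta}-\tfrac12\ip{\theta}{Q\theta}+O(|\theta|^3).
\end{equation}
Let $D=[-\pi,\pi]^k$. Fix $b>0$ and a small closed ball $U\subset D$ about $0$ on
which $z$ is analytic and $\re z(\theta)\le-b|\theta|^2$. For $\re s>h$ and
$\theta\in D$, set
\[
\eta(s,\theta)=\sum_\gamma l(\gamma)e^{-sl(\gamma)+i\ip{\theta}{[\gamma]}},\qquad
R(s,\theta)=\eta(s,\theta)-\frac{\mathbf 1_U(\theta)}{s-h-z(\theta)} .
\]

\begin{lemma}\label{lR}
For every $j\ge0$ and $t_0>0$, the derivative $\partial_s^jR(s,\theta)$ is bounded
for $h<\re s\le h+1$, $|\im s|\le t_0$ and $\theta\in D$.
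\end{lemma}

\begin{proof}
We first check, by a standard argument, that the exception in (iii) occurs only
for $t=0$ and $\theta\in2\pi\Z^k$. Suppose that it occurs, and represent $\theta$
by a smooth closed $1$-form $\omega$. The cocycle
\[
c(x,\tau)=\int_0^\tau\omega(\mathcal X)(\phi_ux)\,du-t\tau
\]
is $C^1$, since $\omega$ is locally exact, and $e^{ic}$ equals $1$ around every
periodic orbit. By Liv\v sic's theorem \cite{Li}, there is a continuous
$w:M\to S^1$ with $w(\phi_\tau x)=e^{ic(x,\tau)}w(x)$. Let $m\in\Z^k$ be the
cohomology class of $w$. Computing the change in $\arg w$ around $\gamma$ in two
ways gives
\[
\ip{\theta}{[\gamma]}-t\,l(\gamma)=2\pi\ip{m}{[\gamma]}
\quad\text{for all }\gamma .
\]
So $t=0$ and $\theta=2\pi m$, by (N).

Now $\eta$ differs from $-\partial_sL/L$ by the contribution of the multiple
orbits, which is analytic for $\re s>h/2$. Hence $\eta$ is analytic near each
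point of $\{\re s\ge h\}\times D$ other than $(h,0)$. For $\theta\in U$ the same
is true of $1/(s-h-z(\theta))$, and by (ii) the difference of the two is analytic
near $(h,0)$ as well. The lemma follows by compactness, treating $U$ and the
closure of $D\setminus U$ separately.
\end{proof}

\section{Proof of Theorems \ref{t1} and \ref{t2}}

We write $\widehat G(t)=\int G(u)e^{-itu}\,du$. The first step is to choose the
weight.

\begin{lemma}\label{lG}
Given $\epsilon>0$, there is a Schwartz function $G\ge0$ on $\R$, with
$\widehat G$ compactly supported and $1/h<\int G<1/h+\epsilon$, such that, for all
large $T$,
\[
l(\gamma)e^{-hl(\gamma)}G(T-l(\gamma))\ge Te^{-hT}
\quad\text{whenever } l(\gamma)\le T .
\]
\end{lemma}

\begin{proof}
Choose $0<\lambda<h$ with $1/\lambda<1/h+\epsilon$. Take a Schwartz function
$K_0\ge0$ of integral $1$ with $\widehat K_0$ compactly supported, for instance a
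multiple of $|\widehat\psi|^2$ with $\psi\in C_c^\infty(\R)$. Put
$K(y)=n^2K_0(n^2y+n)$. As $n\to\infty$, the number
$\kappa=\int_{-\infty}^0e^{\lambda y}K(y)\,dy\le1$ tends to $1$, so we may fix $n$
with $1/(\kappa\lambda)<1/h+\epsilon$. Define
\[
G(u)=\frac1\kappa\int_{-\infty}^ue^{-\lambda(u-y)}K(y)\,dy .
\]
Then $\widehat G(t)=\widehat K(t)/(\kappa(\lambda+it))$ belongs to
$C_c^\infty(\R)$, and $\int G=1/(\kappa\lambda)$. Also $G(u)\ge e^{-\lambda u}$
for $u\ge0$.

The function $xe^{-(h-\lambda)x}$ increases and then decreases to $0$. So, for
large $T$, its minimum on $[\min_\gamma l(\gamma),T]$ is attained at $T$. For $x$
in this interval,
\[
xe^{-hx}G(T-x)\ge e^{-\lambda T}xe^{-(h-\lambda)x}\ge Te^{-hT}.\qedhere
\]
\end{proof}

Fix such a $G$ and write $I=\int G$. The weight of a homology class, and the
corresponding Fourier series, are
\[
A_T(\alpha)=\sum_{[\gamma]=\alpha}l(\gamma)e^{-hl(\gamma)}G(T-l(\gamma)),\qquad
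F_T(\theta)=\sum_{\alpha\in\Z^k}A_T(\alpha)e^{i\ip{\theta}{\alpha}} .
\]
The sums converge absolutely, by \eqref{pot} and the rapid decay of $G$. The next
lemma is the only estimate we need.

\begin{lemma}\label{lF}
There is $B>0$ such that $|F_T(\theta)|\le B(1+T|\theta|^2)^{-k}$ for all $T\ge1$
and $\theta\in D$. Moreover, for each $v\in\R^k$,
\[
\lim_{T\to+\infty}|F_T(v/\sqrt T)|=Ie^{-\ip{v}{Qv}/2}.
\]
\end{lemma}

\begin{proof}
For $0<\delta\le1$, Fourier inversion for $G$ gives
\begin{multline*}
\sum_\gamma l(\gamma)e^{-(h+\delta)l(\gamma)+i\ip{\theta}{[\gamma]}}G(T-l(\gamma))
-\mathbf 1_U(\theta)\int_0^\infty e^{(z(\theta)-\delta)x}G(T-x)\,dx\\
=\frac1{2\pi}\int_\R\widehat G(t)\,R(h+\delta+it,\theta)\,e^{itT}\,dt .
\end{multline*}
Integrate by parts $k$ times. By Lemma \ref{lR}, the right hand side is
$O(T^{-k})$, uniformly in $\delta$ and $\theta$. Now let $\delta\to0$ and
substitute $u=T-x$. The range $T/2\le u\le T$ contributes $O(T^{-k})$, because
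$\re z\le0$ and $G$ decays rapidly. Therefore, uniformly for $\theta\in D$,
\begin{equation}\label{main}
F_T(\theta)=\mathbf 1_U(\theta)\int_{-\infty}^{T/2}G(u)\,e^{(T-u)z(\theta)}\,du
+O(T^{-k}).
\end{equation}

The integral in \eqref{main} has modulus at most $Ie^{-bT|\theta|^2/2}$, and
$T^{-k}=O((1+T|\theta|^2)^{-k})$ on $D$. This proves the bound. For fixed $u$ and
$v$, \eqref{taylor} shows that
\[
(T-u)\,z(v/\sqrt T)-i\sqrt T\ip{\Phi_0}{v}\longrightarrow-\tfrac12\ip{v}{Qv}.
\]
The limit follows on multiplying \eqref{main} by $e^{-i\sqrt T\ip{\Phi_0}{v}}$ and
applying dominated convergence, with dominating function $G$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t1} and \ref{t2}]
It is enough to prove Theorem \ref{t2}. Define $f_T(v)=|F_T(v/\sqrt T)|$ for
$v\in\sqrt T\,D$, and $f_T(v)=0$ elsewhere. By Lemma \ref{lF} and dominated
convergence, $f_T$ and $f_T^2$ converge in $L^1(\R^k)$ to $Ie^{-\ip{v}{Qv}/2}$ and
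$I^2e^{-\ip{v}{Qv}}$ respectively. Parseval's identity and the Fourier transform
of a Gaussian now give
\begin{equation}\label{pars}
\begin{split}
T^{k/2}\sum_\alpha A_T(\alpha+\beta)A_T(\alpha)
&=\frac1{(2\pi)^k}\int_{\R^k}f_T(v)^2e^{-i\ip{v}{\beta}/\sqrt T}\,dv\\
&=h^2I^2\,\mathcal C(\phi)\,e^{-\|\beta\|^2/4T}+o(1),
\end{split}
\end{equation}
uniformly in $\beta$. Since the $A_T(\alpha)$ are the Fourier coefficients of
$F_T$, we also have
\begin{equation}\label{sup}
T^{k/2}\sup_\alpha A_T(\alpha)\le\frac1{(2\pi)^k}\int_{\R^k}f_T(v)\,dv
=\frac{I}{(2\pi)^{k/2}\sigma^k}+o(1).
\end{equation}

It remains to remove the weight. Put $a_T(\alpha)=Te^{-hT}\pi(T,\alpha)$, so that
\[
T^2e^{-2hT}\pi_2^\beta(T)=\sum_\alpha a_T(\alpha+\beta)a_T(\alpha).
\]
For large $T$, Lemma \ref{lG} gives $0\le a_T\le A_T$, and hence
\[
0\le\sum_\alpha\bigl(A_T(\alpha+\beta)A_T(\alpha)-a_T(\alpha+\beta)a_T(\alpha)\bigr)
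\le2\,\sup_\alpha A_T(\alpha)\,\sum_\alpha\bigl(A_T(\alpha)-a_T(\alpha)\bigr).
\]
The last sum equals $F_T(0)-Te^{-hT}\pi(T)$, which tends to $I-1/h$ by Lemma
\ref{lF} and \eqref{pot}. Together with \eqref{pars} and \eqref{sup}, this yields
\[
\limsup_{T\to+\infty}\,\sup_\beta
\left|\frac{T^{2+k/2}\pi_2^\beta(T)}{e^{2hT}}
-\mathcal C(\phi)e^{-\|\beta\|^2/4T}\right|
\le(h^2I^2-1)\,\mathcal C(\phi)+\frac{2I(I-1/h)}{(2\pi)^{k/2}\sigma^k}.
\]
The left hand side does not involve $G$. The right hand side tends to $0$ with
$\epsilon$, because $1/h<I<1/h+\epsilon$.
\end{proof}

\begin{remark}\label{remN}
We justify what was said about (N) in the introduction. The condition fails
exactly when there are $\xi\ne0$ and $t\in\R$ with
\begin{equation}\label{deg}
\ip{\xi}{[\gamma]}=t\,l(\gamma)\quad\text{for all }\gamma .
\end{equation}
The set of winding cycles is convex, and the points $[\gamma]/l(\gamma)$ are dense
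in it \cite{Si}. So (N) holds if and only if this set has non-empty interior.

Suppose that \eqref{deg} holds. The classes $[\gamma]$ generate $\Z^k$
\cite{PP86}, so $t\neq0$. Choose $\beta$ with $d=\ip{\xi}{\beta}/t>0$. Each pair
counted by $\pi_2^\beta(T)$ has $l(\gamma')=l(\gamma)-d\le T-d$, and the
Cauchy--Schwarz inequality gives
\[
\pi_2^\beta(T)\le\sum_\alpha\pi(T,\alpha+\beta)\,\pi(T-d,\alpha)
\le\bigl(\pi_2^0(T)\,\pi_2^0(T-d)\bigr)^{1/2}.
\]
If the asymptotic of Theorem \ref{t1} held with any positive constant independent
of $\beta$, we would get $1\le e^{-hd}$. Hence (N) is necessary.

Finally, \eqref{deg} forces $\phi$ to have a global cross-section \cite{Sc}, and
it contradicts weak-mixing if $k=1$. So (N) is automatic unless $\phi$ is a time
change of the suspension of an Anosov diffeomorphism having $1$ as an eigenvalue
on first real cohomology. We know of no such diffeomorphism.
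\end{remark}

\begin{remark}
For the geodesic flow of a compact hyperbolic surface of genus $g$, one has $h=1$,
$k=2g$ and $(2\pi)^{-g}\sigma^{-2g}=(g-1)^g$ \cite{PS}. Thus
$\mathcal C(\phi)=(g-1)^g/2^g$, as found in \cite{Ri} and \cite{RS}.
\end{remark}

\end{document}
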